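```latex
\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\rips}{\mathcal R}
\newcommand{\Nop}{\mathbb N^{\mathrm{op}}}
\newcommand{\birth}{\mathbf b}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\coker}{coker}

\title{Layered Nerve Models of Subdivision Bifiltrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a simplicial filtration in which $m$ simplices are maximal at some index. Lesnick and McCabe constructed a simplicial model of the subdivision bifiltration $\SF$ whose $k$-skeleton has size $O(m^{k+1})$, and proved that every model has size at least $m$. We show that for clique filtrations, and hence for the Rips filtration of every finite metric space, the exponent $k+1$ can be replaced by $\sqrt{8k}$. We also give a model of total size $m^{O(\log m)}$. Our models are $1$-critical bifiltrations. For arbitrary $\F$, we determine the exact number $b_k$ of generators in degree $k$ of a smallest free chain complex modeling $\SF$; this extends the lower bound from $k=0$ to all $k$. For a metric space with $n$ points we prove that $b_k=O(mn^k)$, and that this is sharp. For $k\geq 2$ the exponent of $m$ cannot be lowered below $2$. We leave open whether it can be made independent of $k$.
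\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The persistent homology of the Rips filtration $\rips(X)$ of a finite metric space $X$ can be changed drastically by a few outliers. One remedy is to add a density parameter. Sheehy \cite{Sheehy} associated to each simplicial filtration $\F$ a \emph{subdivision bifiltration} $\SF$, and Blumberg and Lesnick \cite{BL} proved that the \emph{subdivision-Rips bifiltration} $\SR(X)$ is stable with respect to the Gromov-Prohorov distance. However, $\SR(X)$ has exponentially many vertices. To compute with it, one needs a \emph{model}: a smaller diagram of simplicial complexes that is weakly equivalent to it.

\subsection{Models and Approximations}
Let $m_k=m_k(\F)$ be the number of sets of at most $k+1$ simplices that are simultaneously maximal at some index of $\F$. Thus $m_0$ counts the simplices that are ever maximal, and $m_k=O(m_0^{k+1})$. Our starting point is the following result.

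\begin{theorem}[Lesnick and McCabe {\cite[Theorem 1.4]{LM}}]\label{thm:LM}
If $\F$ is a finitely presented filtration, then $\SF$ has a simplicial model whose $k$-skeleton has size $O(m_k)$, and the $0$-skeleton of each simplicial model of $\SF$ has size at least $m_0$.
\end{theorem}

Their model is the nerve of the cover by maximal simplices. It is a \emph{semifiltration}: only the maps in the density direction need be inclusions. Converting it to a bifiltration by the method of Kerber and Schreiber \cite{KS} costs a factor of $\log m_0$ \cite[Corollary 1.10]{LM}.

Other work has concentrated on approximation. For all $X$, there are $\sqrt2$-approximations to $\SR(X)$ with skeleta of polynomial size \cite{LM,HS}. For doubling metrics, Lesnick and McCabe \cite{LM2} gave $(1+\epsilon)$-approximations with skeleta of polynomial size, and Alonso \cite{Alonso} gave ones of linear size. In general, approximation factors below $\sqrt 2$ force exponential size \cite{LM,McCabe}, and every fixed factor forces superlinear size \cite{McCabe}. To our knowledge, Theorem~\ref{thm:LM} remains the best general bound for exact models. Its two halves agree only when $k=0$.

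\subsection{Contributions}
Throughout, the constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on a fixed dimension $k$, except in bounds on total size, where they are absolute. Our main result concerns \emph{clique filtrations}, those in which each complex is the clique complex of a graph. Rips filtrations are of this kind.

\begin{theorem}\label{thm:main}
Let $\F$ be a finitely presented clique filtration.
\begin{itemize}
\item[(i)] For each fixed $k\geq 1$, there is a $1$-critical bifiltration modeling $\SF$ whose $k$-skeleton has size $O\bigl(m_0^{\sqrt{8k}}\bigr)$.
\item[(ii)] There is a $1$-critical bifiltration modeling $\SF$ of total size $m_0^{O(\log m_0)}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:compare}
The model in (i) depends on $k$. A variant lowers the exponent below $k+1$ for every $k\geq2$; for example, the $2$-skeleton can be given size $O(m_0^{11/4}\log m_0)$. See Remark~\ref{rem:smallk}.

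For large $k$, part (i) improves the bound $O(m_k)$ for \emph{every} finite metric space $X$. Indeed, let $M$ be the largest number of maximal simplices at one index of $\rips(X)$. Then $M\geq|X|$, and $\rips(X)$ consists of at most $|X|^2$ distinct complexes, so $m_0\leq M^3$. Since $m_k=\Omega(M^{k+1})$, the bound in (i) is $O\bigl(m_k^{3\sqrt{8k}/(k+1)}\bigr)$.
\end{remark}

We deduce Theorem~\ref{thm:main} from a result about arbitrary filtrations. For a simplex $\sigma\in\F_t$, let the \emph{relative link} $\Lambda(\sigma,t)$ be the link of $\sigma$ in $\F_t$, with a cone attached along the link of $\sigma$ just before $t$ (Definition~\ref{def:link}). Let $E$ be the number of pairs $(\sigma,t)$ for which $\Lambda(\sigma,t)$ is not contractible. Fixing a field $\mathbb K$, put
\begin{equation}\label{eq:bk}
b_k=b_k(\F)=\sum_{(\sigma,t)}\dim\widetilde H_{k-1}(\Lambda(\sigma,t);\mathbb K).
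\end{equation}
Then $b_0=m_0$. A \emph{chain model} of $\SF$ is a finite complex of finitely generated free persistence modules that is quasi-isomorphic to the chain complex of $\SF$. A chain model is all that is needed to compute persistent homology.

\begin{theorem}\label{thm:general}
Let $\F$ be any finitely presented filtration.
\begin{itemize}
\item[(i)] There is a $1$-critical bifiltration modeling $\SF$ whose $k$-skeleton has size $O(m_k)$ for every $k$.
\item[(ii)] Let $r\geq1$ be an integer and $\lambda=3r\,m_0^{1/r}\ln(4E+4)$. There is a $1$-critical bifiltration modeling $\SF$ whose total size is at most $E^{r-1}2^\lambda$ and whose $k$-skeleton has size at most $E^{r-1}\lambda^{k+1}$ for every $k$.
\item[(iii)] The $k$-skeleton of any semifiltration modeling $\SF$ has size at least $b_k$. Any chain model has at least $b_k$ generators in degree $k$, and some chain model has exactly $b_k$ for all $k$.
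\end{itemize}
\end{theorem}

Part (i) removes the logarithm from \cite[Corollary 1.10]{LM}, and part (iii) closes the gap in Theorem~\ref{thm:LM} at the level of chain complexes. For Rips filtrations, the next result shows that the optimal chain model exceeds the lower bound $m_0$ in degree $k$ by a factor of only $O(|X|^k)$.

\begin{theorem}\label{thm:sharp}\mbox{}
\begin{itemize}
\item[(i)] For a clique filtration on $n$ vertices,
\[
b_k\leq m_0\binom{n+1}{k}\qquad\text{and}\qquad \sum_{k\geq0} b_k\leq m_0^{O(\sqrt{\log m_0})}.
\]
\item[(ii)] For each $k$, there are arbitrarily large finite metric spaces $X$ for which $b_k(\rips(X))$ and the size of the $k$-skeleton of every simplicial model of $\SR(X)$ are $\Omega(m_0|X|^k)$.
\item[(iii)] There are arbitrarily large finite metric spaces $X$ for which $b_2(\rips(X))$ and the size of the $2$-skeleton of every simplicial model of $\SR(X)$ are $\Omega(m_0^2)$.
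\item[(iv)] There are filtrations, not of clique type, with $m_0$ arbitrarily large, for which the $k$-skeleton of every simplicial model of $\SF$ has size at least $\binom{m_0}{k+1}$.
\end{itemize}
\end{theorem}

By (iv), Theorem~\ref{thm:main} fails without the clique hypothesis. By (iii), the best exponent in Theorem~\ref{thm:main}\,(i) lies between $2$ and $\sqrt{8k}$ when $k\geq2$. We have not been able to determine it, and we expect it to be bounded.

\begin{conjecture}\label{conj}
There is a constant $C$ such that $\sum_k b_k\leq m_0^C$ for every clique filtration, and such that Theorem~\ref{thm:main}\,(i) holds with $C$ in place of $\sqrt{8k}$.
\end{conjecture}

We prove the first assertion for graphs with no induced $4$-cycle (Proposition~\ref{prop:C4}). This also answers the $4$-cycle case of a question of Adiprasito, Nevo, and Tancer \cite{ANT}.

\subsection{Proof Strategy and Related Ideas}
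We look for a small simplicial complex on the set of maximal simplices, whose restrictions to certain subsets are contractible. This condition is the analogue of the criterion of Bayer, Peeva, and Sturmfels for simplicial resolutions of monomial ideals \cite{BPS}. It also defines the abstract tubes of Naiman and Wynn, for which Goaoc et al.\ \cite{GMPST} gave a randomized construction of quasi-polynomial size. We sort the subsets into $r$ layers by cardinality, and in each layer we draw cone points from a random net, in the sense of Haussler and Welzl \cite{HW}. Only the $E$ subsets with non-contractible relative links need to be treated. For clique filtrations, Barmak's star clusters \cite{Barmak} show that $E=O(m_0^2)$; this step is a relative of the complementation formula of Bj\"orner and Walker \cite{BW}. Choosing $r\approx\sqrt{k/2}$ then gives Theorem~\ref{thm:main}\,(i).

Formula \eqref{eq:bk} is a filtered version of Hochster's formula, in the form given by Eagon and Reiner \cite{ER}. The existence of smallest chain models is known; see Fugacci and Kerber \cite{FK}.

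\subsection*{Outline}
Section~\ref{sec:prelim} fixes definitions and collects topological tools. Section~\ref{sec:upper} constructs our models for arbitrary filtrations, and Section~\ref{sec:clique} proves Theorem~\ref{thm:main}. Section~\ref{sec:chain} treats chain models and lower bounds. Section~\ref{sec:C4} gives evidence for Conjecture~\ref{conj}, and Section~\ref{sec:comp} comments on computation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Filtrations, Models, and Size}
We use the framework of \cite{LM}. A finitely presented filtration $\F$ is a nested family of finite simplicial complexes, indexed by a totally ordered set $T$, in which each simplex $\sigma$ has a first index $\birth(\sigma)$. We assume that $\F$ is not empty. The complex $\rips(X)_t$ consists of the subsets of $X$ of diameter at most $2t$. The subdivision bifiltration is indexed by $\Nop\times T$, where $\mathbb N=\{1,2,\dots\}$, and $\SF_{j,t}$ is the order complex of the poset
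\[
P_{j,t}=\{\sigma\in\F_t : |\sigma|\geq j\}.
\]

A \emph{simplicial model} of $\SF$ is a functor $\G$ from $\Nop\times T$ to finite simplicial complexes that is joined to $\SF$ by a zigzag of objectwise homotopy equivalences. We consider only finitely presented models. Write $C_i\G$ for the persistence module of simplicial $i$-chains, and $\beta_0$, $\beta_1$ for the numbers of generators and relations in a minimal presentation. The \emph{size} of $\G$ is $\beta_1(C_0\G)+\sum_i\beta_0(C_i\G)$. A bifiltration is \emph{$1$-critical} if each simplex has a least index of appearance. In that case the chain modules are free and the size is the number of simplices.

From now on, $T=\{1,\dots,N\}$ lists the indices at which $\F$ changes, and $\F_0$ is empty. This loses nothing. A model over these indices extends, piecewise constantly, to a model of the same size over the original index set. In the other direction, restricting a module to these indices preserves freeness and does not increase $\beta_0$.

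We call maximal simplices \emph{facets}. Let $\Sigma_t$ be the set of facets of $\F_t$, with $\Sigma_0=\emptyset$. Let $\Sigma=\bigcup_t\Sigma_t$ and $m=m_0=|\Sigma|$. For $F\in\Sigma$, the indices $t$ with $F\in\Sigma_t$ form an interval starting at $\birth(F)$. We write $Y[V]$ for the subcomplex of a complex $Y$ induced on a vertex set $V$.

\subsection{Relative Links}
For a non-empty simplex $\sigma$, let
\[
\lk_t\sigma=\{\tau:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\F_t\}.
\]
If $\sigma\notin\F_t$, this complex is \emph{void}: it has no faces and no reduced homology. If $\sigma\in\Sigma_t$, it is $\{\emptyset\}$, which is not contractible and has $\widetilde H_{-1}=\mathbb K$. We write $h_i(L)=\dim\widetilde H_i(L)$.

\begin{definition}\label{def:link}
For non-empty $\sigma\in\F_t$, the \emph{relative link} is
\[
\Lambda(\sigma,t)=\lk_t\sigma\ \cup\ \{\tau\cup\{*\}:\tau\in\lk_{t-1}\sigma\},
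\]
where $*$ is a new vertex. The pair $(\sigma,t)$ is \emph{essential} if $\Lambda(\sigma,t)$ is not contractible, and \emph{active} if $\lk_t\sigma\neq\lk_{t-1}\sigma$.
\end{definition}

If $(\sigma,t)$ is not active, then $\Lambda(\sigma,t)$ is a cone, so essential pairs are active. If $(\sigma,t)$ is active, then some simplex containing $\sigma$ is born at $t$. Hence $\sigma\subset F$ for some $F\in\Sigma$ with $\birth(F)=t$. Finally, $\Lambda(\sigma,t)=\{\emptyset\}$ exactly when $\sigma\in\Sigma$ and $t=\birth(\sigma)$. This shows that $b_0=m$ and $E\geq m$.

\subsection{Topological Tools}
We use two standard results \cite[Theorems 10.5 and 10.6]{Bjorner}. \emph{Quillen's fiber lemma} says that a monotone map $f\colon P\to Q$ of finite posets is a homotopy equivalence if $f^{-1}(Q_{\geq q})$ is contractible for every $q$. The \emph{nerve theorem} says that a finite complex covered by subcomplexes, all of whose non-empty intersections are contractible, is homotopy equivalent to the nerve of the cover.

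Links and induced subcomplexes of clique complexes are again clique complexes. For a non-empty simplex $Q$ of a complex $L$, the \emph{star cluster} of $Q$ is
\[
L_Q=\{\tau:\tau\cup\{v\}\in L\text{ for some }v\in Q\}.
\]

\begin{lemma}[Barmak \cite{Barmak}]\label{lem:star}
If $L$ is a clique complex, then $L_Q$ is contractible. Consequently, if $L$ is not contractible, then for each facet $F$ of $L$ there is a facet $F'$ with $F\cap F'=\emptyset$.
\end{lemma}

\begin{proof}
Cover $L_Q$ by the stars of the vertices of $Q$. Since $L$ is a clique complex, the stars of the vertices of a non-empty $Q'\subset Q$ intersect in the cone $\{\tau:\tau\cup Q'\in L\}$. The nerve is a simplex, so $L_Q$ is contractible. If $F\neq\emptyset$ and every facet meets $F$, then $L=L_F$. If $F=\emptyset$, take $F'=F$.
\end{proof}

\section{Models of Arbitrary Subdivision Bifiltrations}\label{sec:upper}

In this section we prove Theorem~\ref{thm:general}\,(i) and (ii).

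\subsection{Admissible Complexes}
For non-empty $\sigma\in\F_t$, let
\[
V(\sigma,t)=\{F\in\Sigma:\sigma\subset F,\ \birth(F)\leq t\},
\]
and let $\V$ be the family of these non-empty sets. It is closed under non-empty intersections, because
\[
V(\sigma,t)\cap V(\sigma',t')=V(\sigma\cup\sigma',\min(t,t'))
\]
whenever the left side is non-empty. For non-empty $A\subset\Sigma$, put $\sigma(A)=\bigcap_{F\in A}F$ and $\birth(A)=\max_{F\in A}\birth(F)$. Each $V\in\V$ satisfies $V=V(\sigma(V),\birth(V))$.

\begin{definition}
A simplicial complex $Y$ on the vertex set $\Sigma$ is \emph{admissible} if $Y[V]$ is contractible for all $V\in\V$.
\end{definition}

Given $Y$, let $Y_{j,t}$ be the subcomplex whose non-empty faces are the $A\in Y$ with $|\sigma(A)|\geq j$ and $\birth(A)\leq t$. These complexes form a bifiltration $Y_\bullet$. It is $1$-critical, since $A$ is born at $(|\sigma(A)|,\birth(A))$ if it is born at all. The size of its $k$-skeleton is at most the number of simplices of $Y$ of dimension at most $k$.

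\begin{proposition}\label{prop:admissible}
If $Y$ is admissible, then $Y_\bullet$ is a model of $\SF$.
\end{proposition}

\begin{proof}
The rule $A\mapsto\sigma(A)$ maps the poset of non-empty faces of $Y_{j,t}$, ordered by reverse inclusion, monotonically to $P_{j,t}$. The preimage of $\{\sigma'\in P_{j,t}:\sigma'\supset\sigma\}$ is the face poset of $Y[V(\sigma,t)]$, which is contractible. By Quillen's fiber lemma, we obtain a homotopy equivalence from the barycentric subdivision of $Y_{j,t}$ to $\SF_{j,t}$. These maps commute with the inclusions in $j$ and $t$.
\end{proof}

\subsection{A Bifiltration of Size \texorpdfstring{$O(m_k)$}{O(mk)}}

\begin{proof}[Proof of Theorem~\ref{thm:general}\,(i)]
Let $Y$ consist of all subsets of the sets $\Sigma_{s-1}\cup\Sigma_s$, for $s\in T$.

To check admissibility, let $V=V(\sigma,t)$ and $U_s=(\Sigma_{s-1}\cup\Sigma_s)\cap V$. Then $U_s=\emptyset$ for $s<\birth(\sigma)$, and $U_s\subset U_t$ for $s>t$. So $Y[V]$ is the union of the full simplices on the non-empty sets $U_s$, for $\birth(\sigma)\leq s\leq t$. For $s>\birth(\sigma)$, the set $U_s$ meets the union of the earlier ones in $\Sigma_{s-1}\cap V$, which is a non-empty subset of $U_{s-1}$. Each simplex is therefore glued to the earlier ones along one non-empty face, and $Y[V]$ is contractible.

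Now count the simplices with at most $k+1$ vertices. At most $m_k$ of them lie in a single $\Sigma_s$. Any other has $k\geq1$ and, for some $s$, lies in $\Sigma_{s-1}\cup\Sigma_s$ and meets both $\Sigma_{s-1}\setminus\Sigma_s$ and $\Sigma_s\setminus\Sigma_{s-1}$. Let $d$ and $a$ be the sizes of these two differences, and $p=|\Sigma_{s-1}\cap\Sigma_s|$. The number of such simplices for this $s$ is at most
\[
da(p+d+a)^{k-1}\leq 2^{k-1}\bigl(d(p+d)^k+a(p+a)^k\bigr).
\]
Here $d(p+d)^k$ counts the tuples in $(\Sigma_{s-1}\setminus\Sigma_s)\times\Sigma_{s-1}^k$. The underlying set of such a tuple is counted by $m_k$, and it determines $s$, since $s-1$ is the last index at which all its members are facets. Each set underlies at most $(k+1)^{k+1}$ tuples. Hence the sum of $d(p+d)^k$ over all $s$ is $O(m_k)$. The same holds for $a(p+a)^k$, with the first index in place of the last.
\end{proof}

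\subsection{The Layered Nerve}
Call $V\in\V$ \emph{essential} if $V=V(\sigma,t)$ for an essential pair $(\sigma,t)$. There are at most $E$ essential sets, and they include the singletons $\{F\}=V(F,\birth(F))$. The next lemma shows that an inessential set needs no simplices of its own.

\begin{lemma}\label{lem:glue}
Let $V\in\V$ be inessential, and let $Y$ be a complex on $\Sigma$. Suppose that $Y[V']$ is contractible for every $V'\in\V$ with $V'\subsetneq V$, and that every simplex of $Y[V]$ lies in such a $V'$. Then $Y[V]$ is contractible.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(V)$ and $t=\birth(V)$, so that $\Lambda=\Lambda(\sigma,t)$ is contractible. For a vertex $v\neq *$ of $\Lambda$, put $V_v=V(\sigma\cup\{v\},t)$. If $*$ is a vertex of $\Lambda$, put $V_*=V(\sigma,t-1)$. By the choice of $\sigma$ and $t$, these are proper subsets of $V$.

If $V'\in\V$ and $V'\subsetneq V$, then $\sigma(V')\supsetneq\sigma$ or $\birth(V')<t$, so $V'$ lies in some $V_v$. Thus the complexes $Y[V_v]$ cover $Y[V]$. A non-empty collection of the sets $V_v$ has a common element exactly when its index set is a face of $\Lambda$. In that case its intersection is a member of $\V$ properly contained in $V$, on which $Y$ is contractible. The nerve theorem gives $Y[V]\simeq\Lambda$.
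\end{proof}

Fix real thresholds $1=D_0\leq D_1\leq\dots\leq D_r=m$, and let $\ell=\ln(4E+4)$.

\begin{lemma}\label{lem:net}
There are sets $R_1,\dots,R_r\subset\Sigma$, with $R_1=\Sigma$, such that for each $i$:
\begin{itemize}
\item[(a)] $R_i$ meets every essential set of size greater than $D_{i-1}$;
\item[(b)] $|R_i\cap S|\leq 3\ell D_i/D_{i-1}$ whenever $|S|\leq D_i$ and $S$ is essential or equal to $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Put each element of $\Sigma$ into $R_i$ independently with probability $p=\min(1,\ell/D_{i-1})$. For $i=1$ we have $p=1$. A given set violates (a) with probability at most $e^{-\ell}$. For (b), let $\rho=D_i/D_{i-1}\geq1$. The expectation of $2^{|R_i\cap S|}$ is $(1+p)^{|S|}\leq e^{\ell\rho}$. By Markov's inequality, $S$ violates (b) with probability at most $e^{\ell\rho}2^{-3\ell\rho}\leq e^{-\ell}$. There are at most $2E+1$ conditions, and $(2E+1)e^{-\ell}<1/2$.
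\end{proof}

\begin{definition}\label{def:layered}
Let $Y^0=\{\emptyset\}$. For $1\leq i\leq r$, let $Y^i$ consist of the sets $A\subset\Sigma$ such that
\begin{enumerate}
\item $A\setminus R_i\in Y^{i-1}$, and
\item $A$ is contained in an essential set of size at most $D_i$.
\end{enumerate}
We call $Y^r$ the \emph{layered nerve}.
\end{definition}

By induction, each $Y^i$ is a simplicial complex containing $Y^{i-1}$. For $i\geq1$ its vertex set is $\Sigma$.

\begin{proposition}\label{prop:layered}
Let $1\leq i\leq r$. If $V\in\V$ contains no essential set of size greater than $D_i$, then $Y^i[V]$ is contractible. In particular, the layered nerve is admissible.
\end{proposition}

\begin{proof}
We use induction on $i$ and, for fixed $i$, on $|V|$.

Suppose first that $V\subset S$ for some essential set $S$ with $|S|\leq D_i$. If $V$ contains an element $F$ of $R_i$, then adding $F$ to a simplex of $Y^i[V]$ preserves both conditions of Definition~\ref{def:layered}. So $Y^i[V]$ is a cone. If instead $V\cap R_i=\emptyset$, then $i\geq2$ and $Y^i[V]=Y^{i-1}[V]$. By Lemma~\ref{lem:net}\,(a), $V$ contains no essential set of size greater than $D_{i-1}$, so the induction on $i$ applies.

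Now suppose that there is no such $S$. Then $V$ is inessential, since otherwise the hypothesis would allow $S=V$. Each non-empty simplex of $Y^i[V]$ lies in $V\cap S$ for some essential $S$ with $|S|\leq D_i$. This intersection is a member of $\V$ properly contained in $V$. By the induction on $|V|$, the complex $Y^i[V']$ is contractible for all $V'\subsetneq V$ in $\V$. Lemma~\ref{lem:glue} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\,(ii)]
Take $D_i=m^{i/r}$. By Propositions~\ref{prop:admissible} and \ref{prop:layered}, $Y^r_\bullet$ is a model of $\SF$. Unwinding Definition~\ref{def:layered}, each simplex of $Y^r$ lies in a set
\[
R_r\cup\bigcup_{i=1}^{r-1}(R_i\cap S_i),
\]
where $S_i$ is essential and $|S_i|\leq D_i$. There are at most $E^{r-1}$ such sets. By Lemma~\ref{lem:net}\,(b), each has at most $3r\ell m^{1/r}=\lambda$ elements. It therefore has at most $2^\lambda$ subsets, and at most $\lambda^{k+1}$ non-empty subsets of size at most $k+1$.
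\end{proof}

\section{Clique Filtrations}\label{sec:clique}

For a general filtration, $E$ can be exponential in $m$. The clique hypothesis enters through the following bound.

\begin{proposition}\label{prop:count}
If $\F$ is a clique filtration, then $E\leq m(m+1)$.
\end{proposition}

\begin{proof}
Call an active pair $(\sigma,t)$ \emph{primary} if $\lk_t\sigma$ is not contractible. Given such a pair, choose $F\in\Sigma$ with $\sigma\subset F$ and $\birth(F)=t$. Then $F\setminus\sigma$ is a facet of the clique complex $\lk_t\sigma$. By Lemma~\ref{lem:star}, there is $F'\in\Sigma_t$, possibly equal to $F$, with $F\cap F'=\sigma$. The set $\{F,F'\}$ determines both $\sigma$ and $t=\max(\birth(F),\birth(F'))$. Hence there are at most $\binom{m+1}{2}$ primary pairs.

Let $(\sigma,t)$ be essential but not primary, so that $\lk_t\sigma$ is contractible. If $\lk_{t-1}\sigma$ were void or contractible, then $\Lambda(\sigma,t)$ would be contractible. So it is neither. Let $s<t$ be the last index before $t$ at which $(\sigma,s)$ is active. Then $\lk_s\sigma=\lk_{t-1}\sigma$, so $(\sigma,s)$ is primary. It determines $t$, which is the next active index for $\sigma$. Thus $E$ is at most twice the number of primary pairs.
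\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $m\geq2$. By Theorem~\ref{thm:general}\,(ii) and Proposition~\ref{prop:count}, for each fixed $r$ there is a model whose $k$-skeleton has size
\begin{equation}\label{eq:tradeoff}
O\bigl(m^{2(r-1)+(k+1)/r}(\log m)^{k+1}\bigr).
\end{equation}
Choose $r\geq1$ with $2r(r-1)\leq k+1\leq2r(r+1)$. Then $|2r-(k+1)/r|\leq2$, so
\[
\Bigl(2r+\frac{k+1}{r}\Bigr)^2=8(k+1)+\Bigl(2r-\frac{k+1}{r}\Bigr)^2\leq 8k+12 .
\]
The exponent of $m$ in \eqref{eq:tradeoff} is thus at most $\sqrt{8k+12}-2$. For $k\geq1$ this is strictly less than $\sqrt{8k}$, which absorbs the logarithms and proves (i).

For (ii), take $r=\lceil\log_2m\rceil$. Then $m^{1/r}\leq2$ and $\lambda=O(\log^2m)$, so $E^{r-1}2^\lambda=m^{O(\log m)}$.
\end{proof}

\begin{remark}\label{rem:smallk}
For small $k\geq2$, unequal layers do better. Take $r=2$ and $D_1=m^{(k-1)/(k+2)}$. Among the simplices of $Y^2$ of dimension at most $k$, at most $|R_2|m^k$ meet $R_2$. The others lie in $Y^1$, so there are at most $ED_1^{k+1}$ of them. Both numbers are $O(m^{k+1-(k-1)/(k+2)}\log m)$. The exponent is $11/4$ for $k=2$ and $18/5$ for $k=3$.
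\end{remark}

\section{Chain Models and Lower Bounds}\label{sec:chain}

\subsection{The Smallest Chain Model}
Let $D$ be a chain complex of persistence modules over $\Nop\times T$, and set $D_{j,0}=0$. Let $K_{j,t}(D)$ be the iterated mapping cone of the square formed by $D_{j+1,t-1}$, $D_{j,t-1}$, $D_{j+1,t}$, and $D_{j,t}$. Define
\[
\kappa_k(D)=\sum_{j,t}\dim H_k(K_{j,t}(D)).
\]
This number is invariant under quasi-isomorphism. Passing through singular chains, we see that it takes the same value on all simplicial models and all chain models of $\SF$.

\begin{proof}[Proof of Theorem~\ref{thm:general}\,(iii)]
Suppose that each $D_k$ is finitely generated and that the maps $D_{j+1,t}\to D_{j,t}$ are injective. Put $Q_{j,t}=D_{j,t}/D_{j+1,t}$. Then $K_{j,t}(D)$ is quasi-isomorphic to the mapping cone of $\phi_{j,t}\colon Q_{j,t-1}\to Q_{j,t}$, so there is an exact sequence
\[
H_{k-1}(\ker\phi_{j,t})\to H_k(K_{j,t}(D))\to H_k(\coker\phi_{j,t}).
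\]
In degree $k$, the dimensions of the cokernels sum to $\beta_0(D_k)$. For fixed $j$ and in each degree,
\[
\sum_t(\dim\coker\phi_{j,t}-\dim\ker\phi_{j,t})=\dim Q_{j,N}\geq0 .
\]
It follows that
\begin{equation}\label{eq:semi}
\kappa_k(D)\leq\beta_0(D_k)+\beta_0(D_{k-1}).
\end{equation}

If $D$ is free, then each $\phi_{j,t}$ is injective, and $H_k(K_{j,t}(D))\cong H_k(\coker\phi_{j,t})$. Here $\coker\phi_{j,t}$ is the complex spanned by the generators of grade exactly $(j,t)$. Hence $\kappa_k(D)\leq\beta_0(D_k)$, with equality for all $k$ if these complexes have zero differential. If the boundary of a generator involves a generator of the same grade, then a change of basis splits off an acyclic summand spanned by two generators. Repeating this step, as in \cite{FK}, gives a free complex quasi-isomorphic to $D$ that attains equality.

It remains to compute $\kappa_k$ for the chain complex of $\SF$, which is free. Its generators of degree $k$ and grade $(j,t)$ are the flags $\sigma_0\subsetneq\dots\subsetneq\sigma_k$ with $|\sigma_0|=j$ and $\birth(\sigma_k)=t$. Deleting $\sigma_0$ changes the grade, so $\coker\phi_{j,t}$ is a direct sum over $\sigma=\sigma_0$. Send such a flag to the flag $(\sigma_i\setminus\sigma)_{i\geq1}$ in $\lk_t\sigma$. Up to sign and a shift of degree by one, this identifies the summand with the augmented chain complex of the barycentric subdivision of $\lk_t\sigma$, modulo that of $\lk_{t-1}\sigma$. The $k$-th homology of the summand is therefore $\widetilde H_{k-1}(\Lambda(\sigma,t))$, and $\kappa_k=b_k$. The claim about semifiltrations now follows from \eqref{eq:semi}.
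\end{proof}

For models that are not semifiltrations, we use a pointwise bound.

\begin{lemma}\label{lem:pointwise}
For all $j$ and $t$, the $k$-skeleton of any simplicial model $\G$ of $\SF$ has size at least $\sum_{|\sigma|=j}h_{k-1}(\lk_t\sigma)$.
\end{lemma}

\begin{proof}
By the identification of flags above, the sum equals $\dim H_k(\SF_{j,t},\SF_{j+1,t})$. By the long exact sequence of the pair, this is at most
\[
\dim H_k(\G_{j,t})+\dim H_{k-1}(\G_{j+1,t})\leq\beta_0(C_k\G)+\beta_0(C_{k-1}\G).\qedhere
\]
\end{proof}

\subsection{Chain Models of Clique Filtrations}
For any pair $(\sigma,t)$ we have
\[
h_{k-1}(\Lambda(\sigma,t))\leq h_{k-1}(\lk_t\sigma)+h_{k-2}(\lk_{t-1}\sigma).
\]
Only active pairs contribute to $b_k$. For an active pair, $\lk_{t-1}\sigma$ is void or equals the link at the preceding active index. Each active pair has the form $(\sigma,\birth(F))$ with $\sigma\subset F\in\Sigma$. Therefore
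\begin{equation}\label{eq:charge}
b_k\leq\sum_{F\in\Sigma}\ \sum_{\emptyset\neq\sigma\subset F}\bigl(h_{k-1}(\lk_{\birth(F)}\sigma)+h_{k-2}(\lk_{\birth(F)}\sigma)\bigr).
\end{equation}

\begin{lemma}\label{lem:facet}
If $F$ is a facet of a clique complex on $n$ vertices, then $\sum_{\sigma\subset F}h_{i-1}(\lk\sigma)\leq\binom ni$ for all $i\geq0$.
\end{lemma}

\begin{proof}
For a set $\tau$ of vertices outside $F$, let $F_\tau$ be the set of vertices of $F$ adjacent to all of $\tau$. It suffices to show that $h_{i-1}(\lk\sigma)$ is at most the number of sets $\tau$ with $|\tau|=i$ and $F_\tau=\sigma$.

If $\sigma=F$, then $\lk\sigma=\{\emptyset\}$ and $\tau=\emptyset$ serves. Otherwise, let $L=\lk\sigma$ and $Q=F\setminus\sigma$. By Lemma~\ref{lem:star}, $\widetilde H_{i-1}(L)\cong H_{i-1}(L,L_Q)$. A simplex $\tau$ of $L$ outside $L_Q$ is disjoint from $F$, and no vertex of $Q$ is adjacent to all of it. Every vertex of $\sigma$ is adjacent to all of it, so $F_\tau=\sigma$.
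\end{proof}

\begin{lemma}\label{lem:halving}
A clique complex $L$ with $h_{i-1}(L)\neq0$ has at least $2^i$ facets.
\end{lemma}

\begin{proof}
The case $i=0$ is clear, so let $i\geq1$. Passing to an induced subgraph does not increase the number of maximal cliques. We may thus assume that deleting any vertex of $L$ makes $\widetilde H_{i-1}$ vanish. By the Mayer--Vietoris sequence, $h_{i-2}(\lk v)\neq0$ for each vertex $v$. By induction, each vertex lies in at least $2^{i-1}$ facets. Since $L$ is not a simplex, it has two non-adjacent vertices, and no facet contains both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(i)]
By \eqref{eq:charge} and Lemma~\ref{lem:facet},
\[
b_k\leq m\binom nk+m\binom n{k-1}=m\binom{n+1}k.
\]
Each link has at most $m$ facets, so \eqref{eq:charge} and Lemma~\ref{lem:halving} give $b_k=0$ for $k>\log_2m+1$. For smaller $k$ and $m\geq2$, apply Theorem~\ref{thm:general}\,(ii) and (iii) with $r=\lceil\sqrt{\log_2m}\,\rceil$. Using Proposition~\ref{prop:count}, we get
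\[
\log\bigl(E^{r-1}\lambda^{k+1}\bigr)=O\Bigl(r\log m+\log m\cdot\Bigl(\frac{\log m}{r}+\log\log (4m)\Bigr)\Bigr)=O(\log^{3/2}m).
\]
Summing over $k$ proves the second bound.
\end{proof}

\subsection{Extremal Examples}
Given a graph $G$, let $X_G$ be its vertex set, with distance $2$ between adjacent vertices and $4$ between other distinct vertices. The filtration $\rips(X_G)$ consists of the discrete complex, then the clique complex of $G$, then a full simplex. A clique $\sigma$ with $|\sigma|\geq2$ is born at the middle step, where its relative link is its link. For such cliques, the sum in Lemma~\ref{lem:pointwise} is also a lower bound for $b_k$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(ii)--(iv)]
For (ii), we use the cocktail party graphs, which also give the exponential lower bounds of \cite{LM}. Let $G$ be the complement of a perfect matching on $2d$ vertices, with $d\geq k+2$. Then $m_0=2^d+2d+1$. The clique complex is the boundary of a cross-polytope. It has $2^{d-k}\binom dk$ faces with $d-k$ vertices, and the link of each is a $(k-1)$-sphere. Lemma~\ref{lem:pointwise} gives the bound $2^{d-k}\binom dk=\Omega(m_0|X_G|^k)$.

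For (iii), let $q\geq2$, and let $H$ be the graph on a $q\times q$ grid in which two points are adjacent if they share a row or a column. It has $2q$ maximal cliques, and the link of each vertex is a disjoint union of two simplices. Let $G$ be the join of two copies of $H$. Then $m_0=2q^2+4q^2+1$. Each of the $q^4$ edges between the copies has link homotopy equivalent to $S^0*S^0=S^1$. Lemma~\ref{lem:pointwise} gives the bound $q^4=\Omega(m_0^2)$.

For (iv), let $\F$ be constant, equal to the boundary of a simplex with $m\geq k+2$ vertices. Then $m_0=m$. There are $\binom m{k+1}$ faces with $m-k-1$ vertices, and the link of each is a $(k-1)$-sphere. Lemma~\ref{lem:pointwise} applies again.
\end{proof}

\section{Graphs Without Induced \texorpdfstring{$4$}{4}-Cycles}\label{sec:C4}

We now prove a case of Conjecture~\ref{conj}. Write $h(L)=\sum_ih_i(L)$. For a facet $F$ of $L$, let $o(F)$ be the number of facets of $L$ disjoint from $F$.

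\begin{proposition}\label{prop:C4}\mbox{}
\begin{itemize}
\item[(i)] If $L$ is the clique complex of a graph with no induced $4$-cycle, then $h(L)\leq o(F)^2$ for every facet $F$.
\item[(ii)] If $\F$ is a clique filtration in which no graph has an induced $4$-cycle, then $\sum_kb_k\leq2m_0^3$.
\end{itemize}
\end{proposition}

\begin{proof}
Note first that (i) implies
\begin{equation}\label{eq:pairs}
h(L)\leq\min_Fo(F)^2\leq\sum_Fo(F),
\end{equation}
because $\min_Fo(F)$ is at most the number of facets. The right side counts ordered pairs of disjoint facets.

We prove (i) by induction on the number of vertices. For $L=\{\emptyset\}$, both sides equal $1$. Otherwise, let $W$ be the set of vertices that are not in $F$ and have no neighbor in $F$. If $v,v'\notin F$ are adjacent, then their sets of neighbors in $F$ are nested, since otherwise there is an induced $4$-cycle. So each clique disjoint from $W$ either meets $F$ or has a common neighbor in $F$. The subcomplex induced on the complement of $W$ is thus $L_F$, which is contractible by Lemma~\ref{lem:star}.

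The poset of faces not contained in $W$ deformation retracts onto the face poset of $L_F$ by $\tau\mapsto\tau\setminus W$. Add to this poset the non-empty faces $\sigma\subset W$, in order of decreasing size. Each step attaches a cone along the barycentric subdivision of $\lk\sigma$. Hence $h(L)\leq\sum_\sigma h(\lk\sigma)$, summed over these faces. By induction and \eqref{eq:pairs}, $h(\lk\sigma)$ is at most the number of ordered pairs of facets of $L$ with intersection $\sigma$. Both members of such a pair contain a vertex of $W$, so both are disjoint from $F$. This proves (i).

For (ii), let $F\in\Sigma$ and $t=\birth(F)$. For $\sigma\subset F$, part (i) bounds $h(\lk_t\sigma)$ by the square of the number of $F'\in\Sigma_t$ with $F\cap F'=\sigma$. The sum of these bounds over $\sigma$ is at most $m^2$. Now sum \eqref{eq:charge} over $k$.
\end{proof}

\begin{remark}
A graph on $n$ vertices with no induced $4$-cycle has $O(n^2)$ maximal cliques \cite{Farber}. By (i), its clique complex has total Betti number $O(n^4)$. Adiprasito, Nevo, and Tancer proved the bound $n^{O(\log n)}$, and asked whether the growth is polynomial for this and for larger excluded subgraphs \cite[Theorem 1.4 and Question 1.6]{ANT}. Our argument settles only the case of the $4$-cycle.
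\end{remark}

\section{Computation}\label{sec:comp}

Constructing the layered nerve of a clique filtration requires no test of contractibility. Lemma~\ref{lem:net} and Proposition~\ref{prop:layered} hold, with the same proofs, if the essential sets are replaced by any larger subfamily of $\V$ and $E$ by an upper bound for its size. The proof of Proposition~\ref{prop:count} supplies such a family with at most $m(m+1)$ members. For each $F,F'\in\Sigma$ with $\sigma=F\cap F'$ non-empty, it contains $V(\sigma,t)$ for $t=\max(\birth(F),\birth(F'))$ and for the next index, if any, at which $\sigma$ is active.

Each $R_i$ is found after at most two random trials in expectation. The simplices of $Y^r$ can then be listed by running through the sets in the proof of Theorem~\ref{thm:general}\,(ii) and testing Definition~\ref{def:layered}. Given $\Sigma$ and the birth indices, the $k$-skeleton in Theorem~\ref{thm:main}\,(i) can therefore be computed in expected time $m^{\sqrt{8k}+O(1)}$.

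\end{document}```
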